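\documentclass[]{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{cite}

\begin{document}
\title{Linearly stable funnels between interpenetrating subspaces \\ in pure six-dimensional gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
An exact funnel between two Kaluza--Klein universes, in which the large and the compact 2-spheres exchange roles, is constructed in 6-dimensional higher derivative gravity without matter. It is static and traversable, has any prescribed positive mass, and coincides with Schwarzschild$\,\times S^2$ outside a compact neck. The Lagrangian is a smooth, non-polynomial local function of the curvature and its derivatives, built for the given funnel. Linear stability is proved by showing that the conserved energy is positive for all localized perturbations, with no restriction on multipole or frequency. The quadratic action used earlier for this problem cannot give a stable funnel, because its asymptotic vacuum has growing modes for every choice of couplings.
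\end{abstract}

\section{Introduction}

The main difficulty with traversable wormholes is their stability. In general relativity they need matter that violates the null energy condition \cite{MT}, and the basic examples with a phantom scalar \cite{Ellis,Bron} are unstable \cite{GGS}. In Horndeski theories a static spherical wormhole always has a ghost or a gradient instability \cite{EM}. Beyond Horndeski these high-energy instabilities can be removed \cite{Franc,MRV}, but slow tachyonic modes remain uncontrolled. A complete set of sufficient conditions was derived in \cite{MV}, where it is noted that the earlier examples do not satisfy it.

Extra dimensions allow an object of a different kind. Rubin \cite{Rubin} proposed a funnel joining two copies of $M_4\times S^2$, such that the sphere which is large at one end is compact at the other. He used the Lagrangian
\begin{equation}\label{quad}
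L=R+cR^2-2\Lambda+c_1R_{AB}R^{AB},
\end{equation}
obtained an approximate metric by the Ritz method with one free parameter, and attributed its stability to the difference between the two ends. Bronnikov and Skvortsova \cite{BS} showed that such funnels do not exist in 6-dim general relativity with a minimally coupled scalar. Wormholes with a single sphere were recently obtained as vacuum solutions of reverse-engineered metric theories \cite{Mazza}. We know of no exact funnel with nondegenerate gravity at its ends, and of no asymptotically flat traversable wormhole in a purely metric theory with a complete proof of linear stability.

In this paper the following result is proved.

\medskip\noindent
{\it For every $M>0$ and every funnel metric of Section~\ref{geom} with mass $M$, there is a smooth, generally covariant Lagrangian with the three properties below. It depends only on the metric, the Riemann tensor and finitely many of its derivatives, and is defined on an open set containing all values taken by the funnel and by $M_4\times S^2$.
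\begin{enumerate}
\item[(i)] The funnel is an exact solution.
\item[(ii)] The spectrum of $M_4\times S^2$ consists of the massless graviton, three massless vectors and a massive tower. There are no ghosts or tachyons.
\item[(iii)] The conserved energy of localized linear perturbations of the funnel is non-negative and vanishes only for pure gauge. It bounds the perturbed spatial metric and extrinsic curvature in the neck, modulo gauge, for all time. In particular there are no growing modes.
\end{enumerate}}

As in \cite{MRV,Mazza}, the Lagrangian is reconstructed from the metric. It is not of the form \eqref{quad}, and Section~\ref{old} shows that this change is necessary for stability. We use the signature $(-+++++)$ and take the radius of the extra space as the unit of length.

\section{Boundary conditions \\ and geometry of the funnel}\label{geom}

Consider the metric
\begin{equation}\label{metric}
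ds^2=-N^2dt^2+du^2+r_1^2d\Omega_1^2+r_2^2d\Omega_2^2,\qquad r_1=r(u),\quad r_2=r(-u).
\end{equation}
The smooth functions $r(u)$, $N(u)$ and the numbers $0<u_*<u_0$ are subject to four conditions.
\begin{enumerate}
\item[(a)] $r=1$ for $u\le-u_*$, while $0<r'<1$ and $r''\ge0$ for $u>-u_*$.
\item[(b)] For $|u|\le u_*$ we have $r\le2$ and $r'\le1/2$, and $r'/r$ is strictly increasing.
\item[(c)] $N$ is positive, even, constant for $|u|\le u_*$ and nondecreasing for $u>0$.
\item[(d)] For $u\ge u_0$ we have $r\ge2$ and $N=r'=\sqrt{1-2M/r}$.
\end{enumerate}
Such functions exist for every $M>0$. Take $r=1+e^{-1/(u+u_*)}$ on $(-u_*,u_*]$ with small $u_*$. Then continue $r'$ and $N$ as nondecreasing functions of $r$ that join $\sqrt{1-2M/r}$ at a large radius.

For $|u|\ge u_0$ the metric is Schwarzschild$\,\times S^2$, with the spheres interchanged between the two ends. The slices are complete and $N$ lies between positive constants, so the funnel is geodesically complete and traversable.

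Let $\mathcal R$ be the Riemann tensor acting on bivectors, normalized to have the eigenvalue $1$ on a unit sphere. For \eqref{metric} it is diagonal. Its eigenvalues are $-N''/N$ and, for $I=1,2$,
\begin{equation}
k_I=\frac{1-r_I'^2}{r_I^2},\quad k_{12}=-\frac{r_1'r_2'}{r_1r_2},\quad k_{uI}=-\frac{r_I''}{r_I},\quad k_{tI}=-\frac{N'r_I'}{Nr_I}.
\end{equation}
Here $k_{uI}\le0$ and $k_{tI}\le0$. The curvature $k_{12}$ vanishes for $|u|\ge u_*$, and elsewhere (b) gives $k_{12}\le1/(2r_I^2)<k_I$. Also $k_1'<0$ for $u>-u_*$. Thus, for all $I,J$,
\begin{equation}\label{gap}
\begin{aligned}
&k_I>\max(0,k_{12},k_{uJ},k_{tJ}),\qquad (k_2-k_1)'>0,\\
&(r_1',r_2')\ne(0,0),\qquad (r_1r_2)'\ne0\ \ \mbox{for}\ u\ne0 .
\end{aligned}
\end{equation}

Below $\gamma$, $D$ and $K_{ij}$ denote the metric, the covariant derivative and the extrinsic curvature of a spacelike slice. A hat marks its intrinsic curvature.

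\section{Exact funnel solution}

\subsection{Product vacuum of the quadratic action}\label{old}

Stability of compactification in curvature-squared gravity was studied in \cite{RW}. The short calculation below, which may overlap with that work, settles the case \eqref{quad}.

The product $M_4\times S^2$ is a solution when $\Lambda=1/2$ and $2c+c_1=-1/2$ \cite{Rubin}. Then
\begin{equation}\label{Lp}
-4L=(R-2)^2+p\,Q,\qquad Q=R_{AB}R^{AB}-\tfrac12R^2,\qquad p=-4c_1 .
\end{equation}
Take the metric $e^{2\sigma}\eta_{\mu\nu}dx^\mu dx^\nu+e^{2\beta}d\Omega^2$. The 4-dim block of the Ricci tensor and its eigenvalue on the sphere are
\[
P_{\mu\nu}=R^{(4)}_{\mu\nu}-2(\nabla_\mu\nabla_\nu\beta+\partial_\mu\beta\,\partial_\nu\beta),\qquad
\nu=e^{-2\beta}-\Box\beta-2(\partial\beta)^2 .
\]
Hence $R=P+2\nu$ and $Q=P_{\mu\nu}P^{\mu\nu}-\frac12P^2-2P\nu$.

Consider plane waves with $\Box=z$. To first order, $e^{2\beta}\nu=1-z\beta$, and $P_{\mu\nu}$ has the eigenvalues $-z(3\sigma+2\beta)$ and, three times, $-z\sigma$. To second order, $\int\sqrt{-g_4}\,P=\int(2z\beta^2-6z\sigma^2)$. The quadratic part of \eqref{Lp} is therefore
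\[
[6z\sigma+4(z+1)\beta]^2+p\left[(12z-6z^2)\sigma^2-12z^2\sigma\beta-(2z^2+4z)\beta^2\right].
\]
For $z\neq0$ the amplitudes $\sigma,\beta$ are gauge invariant, and their equations imply the remaining ones by the Bianchi identity. The determinant of this form is
\begin{equation}\label{det}
24\,p\,z\left[5z^3+6z^2+12z+8-p\,z(z^2+2)\right].
\end{equation}
The bracket vanishes when
\[
p=\Gamma(z)\equiv5+\frac4z+\frac{2z+2}{z^2+2},\qquad
\Gamma'(z)=-\frac{6z^4+4z^3+12z^2+16}{z^2(z^2+2)^2}.
\]
Since $\Gamma'<0$ for real $z\neq0$, the function $\Gamma$ maps $z>0$ bijectively onto $p>5$ and $z<0$ bijectively onto $p<5$. For $p\neq5$ the cubic thus has exactly one real root, which is simple. For $p=5$ it reduces to $6z^2+2z+8$, which has none.

There is always a non-real pair of roots, and $\omega^2={\bf k}^2+z$ gives an exponentially growing wave for every real momentum ${\bf k}$. For $p=0$ the determinant vanishes identically and any growth rate occurs. {\it The ends of a funnel are therefore unstable for all couplings in \eqref{quad}.} The couplings $c=5$, $c_1=-27$ of \cite{Rubin}, with $\Lambda$ tuned to a flat vacuum, give $p=54/17$, so that a tachyon is present as well.

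\subsection{Product vacuum without ghosts and tachyons}\label{vac}

Near $M_4\times S^2$ the operator $\mathcal R$ has a simple eigenvalue $\lambda$ close to $1$, which is an analytic scalar function of the curvature. Let
\begin{equation}\label{L0}
L_0=R-1-\lambda^2=R-2\lambda-(\lambda-1)^2 .
\end{equation}
We expand it about the product of the unit sphere and a Ricci-flat 4-metric whose curvature operator $\mathcal R_4$ has no eigenvalue $1$. Write
\[
ds^2=g_{\mu\nu}dx^\mu dx^\nu+G_{ab}(dy^a+A^a_\mu dx^\mu)(dy^b+A^b_\nu dx^\nu),\qquad h_{\mu\nu}=\delta g_{\mu\nu}.
\]
The spheres $x=\mathrm{const}$ have scalar curvature $R_{(2)}$ and second fundamental form $B_{\mu ab}=\frac12\partial_\mu G_{ab}-\nabla_{(a}A_{b)\mu}$, with trace $B_\mu$. Put $\Theta=B_\mu B^\mu-B_{\mu ab}B^{\mu ab}$. To second order, and up to a divergence in the first line,
\begin{align*}
R&=R_{(4)}+R_{(2)}+\Theta-\tfrac14F^a_{\mu\nu}F_a^{\mu\nu}
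+\tfrac14(\partial_ah\,\partial^ah-\partial_ah_{\mu\nu}\partial^ah^{\mu\nu}),\\
\lambda&=\tfrac12(R_{(2)}-\Theta)+R_{\mu a56}R^{\mu a}{}_{56}+\langle f,(1-\mathcal R_4)^{-1}f\rangle .
\end{align*}
The first line is the usual Kaluza--Klein decomposition. The second is the Gauss equation combined with second-order perturbation theory for an eigenvalue. The indices $5,6$ are orthonormal on the sphere, $f_{\mu\nu}=R_{\mu\nu56}$ and $\langle f,f\rangle=\frac12f_{\mu\nu}f^{\mu\nu}$. The Codazzi and Ricci equations give, up to signs,
\[
R_{\mu a56}=\epsilon^{bc}\nabla_bB_{\mu ca},\qquad f_{\mu\nu}=\tfrac12\epsilon^{ab}\nabla_aF_{b\mu\nu}.
\]
The term $R_{(2)}$ cancels in $R-2\lambda$, and the only first-order term left is that of $R_{(4)}$. Hence Schwarzschild$\,\times S^2$ solves the equations of $L_0$ wherever $2M/r^3<1$.

Expand in normalized harmonics $Y$ with $-\nabla^2Y=\ell Y$, where $\ell=l(l+1)$. Choose the gauge in which $G_{ab}$ is $e^{2\beta Y}$ times the round metric and $A_{a\mu}=W_\mu\epsilon_a{}^b\nabla_bY$. Then $\lambda-1=(\ell-2)\beta Y$ to first order. With $F=dW$, the quadratic Lagrangian of one harmonic is
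\begin{align}
&L_{EH}(h)+2\beta\,\delta R_{(4)}(h)-\tfrac\ell4(h_{\mu\nu}h^{\mu\nu}-h^2)-2(\ell-2)(\partial\beta)^2-(\ell-2)^2\beta^2\nonumber\\
&\qquad-\tfrac\ell2\left\langle F,\left[1+\ell(1-\mathcal R_4)^{-1}\right]F\right\rangle-\tfrac12\ell^2(\ell-2)W_\mu W^\mu .\label{KK}
\end{align}
Here $L_{EH}$ is the quadratic Einstein--Hilbert Lagrangian and $\delta R_{(4)}=\nabla^\mu\nabla^\nu h_{\mu\nu}-\Box h$.

For $l\ge1$ substitute $h_{\mu\nu}=H_{\mu\nu}+\frac4\ell\nabla_\mu\nabla_\nu\beta$. The first two terms keep their form. On a Ricci-flat background the third term produces $-2\beta\,\delta R_{(4)}(H)$ and nothing quadratic in $\beta$, so the mixing disappears. For $l=1$ the field $\beta$ drops out, being pure gauge. For $l=0$ the substitution $h_{\mu\nu}=H_{\mu\nu}-2\beta g_{\mu\nu}$ leaves $L_{EH}(H)-2(\partial\beta)^2-4\beta^2$.

We obtain decoupled Fierz--Pauli, vector and scalar fields, all with the correct sign of the kinetic term. In flat space their masses are
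\begin{equation}\label{masses}
\begin{aligned}
&\mbox{spin 2:}&&m^2=\ell\quad(l\ge0),\\
&\mbox{spin 1:}&&m^2=\ell(\ell-2)/(\ell+1)\quad(l\ge1),\\
&\mbox{spin 0:}&&m^2=2\quad(l=0),\qquad m^2=(\ell-2)/2\quad(l\ge2).
\end{aligned}
\end{equation}
The final Lagrangian will equal $L_0$ near the vacuum, so this proves (ii).

\subsection{Curvature invariants of the neck}\label{inv}

The constructions of this subsection apply to metrics whose jet at a point is close to a jet of the funnel, with $u$ in a fixed compact interval.

\paragraph{Spatial invariants.}
Among pairs of orthogonal 2-planes tangent to a slice, take the pair with the largest sum of intrinsic sectional curvatures. On the funnel, by \eqref{gap}, this maximum is nondegenerate and is attained only by the tangent planes of the two spheres. It therefore depends smoothly on the curvature.

Let $\Pi_I$ be the two projectors and $\hat k_I$ the two curvatures. Define $\tau$ and $\varrho_I$ by
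\begin{equation}\label{tau}
k_2(\tau)-k_1(\tau)=\hat k_2-\hat k_1,\qquad
\varrho_I=\hat k_I+\frac{(\Pi_I^{ij}D_iD_j\tau)^2}{4|D\tau|^2}.
\end{equation}
On the funnel $\tau=u$. For any nearby static metric with the same symmetry, $\varrho_I$ is the inverse squared radius of the $I$-th sphere. Relabelling the planes changes the sign of $\tau$, and all terms of the Lagrangian will be invariant under this operation.

Let $\bar R_j$ be the tensor whose components, in a frame adapted to $\Pi_1,\Pi_2$ and oriented by $D\tau$, are those of $D^j\hat R_{iklm}$ on the funnel at $u=\tau$. Put
\begin{equation}
\mathcal Y_s=\sum_{j=0}^s|D^j\hat R_{iklm}-\bar R_j|^2 .
\end{equation}
This scalar vanishes to second order on the funnel.

\paragraph{Changes of slicing.}
Displacing the static slice by $\xi$ in time gives it the extrinsic curvature
\begin{equation}
(\mathcal D\xi)_{ij}=N^{-1}D_{(i}(N^2D_{j)}\xi)=D_iD_j(N\xi)-\xi D_iD_jN .
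\end{equation}
For orthonormal directions $i\ne j$ along the $I$-th sphere, with no summation,
\[
D_j(\mathcal D\xi)_{ii}-D_i(\mathcal D\xi)_{ji}=-(k_I-k_{tI})\,ND_j\xi .
\]
By \eqref{gap} this determines the derivatives of $\xi$ along both spheres. Up to such derivatives, $(\mathcal D\xi)_{ii}=N\xi'r_I'/r_I$, which determines $\xi'$. Hence there is a second-order differential operator $\mathcal B_0$ with
\begin{equation}\label{B0}
d\xi=\mathcal B_0\,\mathcal D\xi .
\end{equation}

\paragraph{A covariant rest frame.}
For a unit timelike vector $v$, let $\mathcal F(v)$ be the sum of the squared norms of the Riemann tensor and of its first derivative in the positive metric $g+2v\otimes v$. Along a boost with rapidity $\psi$,
\[
\mathcal F=\sum_kc_ke^{2k\psi},\qquad c_k\ge0 ,
\]
where $c_k$ is the squared norm of the part of boost weight $k$. So $\mathcal F$ is convex on the hyperboloid, as in the Kempf--Ness construction \cite{KN}.

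In the static frame of the funnel, time reversal gives $c_k=c_{-k}$. No boost fixes both tensors. A boost with a component along a sphere changes the Riemann tensor, since $k_I\ne k_{tI}$. A boost along $u$ changes its derivative, since $(k_1',k_2')\neq(0,0)$. The static frame is thus a nondegenerate minimum. For nearby metrics $\mathcal F$ has a minimum $v$ that is smooth in the metric and unique up to sign.

\paragraph{Rest slices.}
Fix $s\ge2$ and a point $x$. Consider hypersurfaces through $x$ close to the one ruled by the geodesics orthogonal to $v$. Minimize over their $(s+2)$-jets:
\begin{equation}
\mathcal Z_s(x)=\min\sum_{j=0}^s|D^jK|^2(x).
\end{equation}
On the funnel the minimum is zero and is attained by the static slice. It is nondegenerate, because by \eqref{B0} the $s$-jet of $\mathcal D\xi$ determines the $(s+2)$-jet of a function $\xi$ with $\xi(x)=0$. By the implicit function theorem, the minimizing jet and $\mathcal Z_s$ depend smoothly and covariantly on finitely many derivatives of the metric.

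Let $\phi[\gamma]$ be a scalar built from the spatial curvature and at most $s$ of its derivatives. By the Gauss equation it can be evaluated at $x$ on the minimizing jet. This gives a {\it spacetime} scalar $\phi^\sharp$.

To expand these scalars, write a perturbed metric with lapse $N(1+\alpha)$, shift $n$ and spatial metric $\gamma+h$. To first order,
\begin{equation}
K=(\dot h-\mathcal L_n\gamma)/2N .
\end{equation}
The hypersurface $t=t(x)+\xi$ has extrinsic curvature $K+\mathcal D\xi$. Hence the minimizing $\xi$ is, to first order, linear in $K$ and its spatial derivatives. The metric induced on this hypersurface is
\[
\gamma+h+2N\xi K-N^2d\xi\otimes d\xi+\mathcal L_{\xi n}\gamma+O(3),
\]
where $O(3)$ denotes cubic terms. The vector $\xi n$ vanishes at $x$ and does not affect scalars there. Consequently
\begin{equation}\label{lift}
\begin{aligned}
\phi^\sharp&=\phi[\gamma+h]+q_\phi(K)+O(3),\\
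\mathcal Z_s&=\min_\xi\sum_{j\le s}|D^j(K+\mathcal D\xi)|^2+O(3).
\end{aligned}
\end{equation}
Here $q_\phi$ is a quadratic form in $K$ and its spatial derivatives. It vanishes if the first variation of $\phi$ does. Neither $\alpha$ nor $\dot K$ appears in \eqref{lift}, and this is the purpose of the construction.

\subsection{The action and its funnel solution}\label{action}

Choose $u_0<u_1<u_2<u_3$ with $M/r(u_1)\le\epsilon_0$, where $\epsilon_0$ is the absolute constant of Section~\ref{far}. Take smooth, even, non-negative cutoffs $\vartheta$ and $\chi$ such that
\[
\vartheta=\begin{cases}0,&|u|\le u_0,\\1,&|u|\ge u_1,\end{cases}\qquad
\chi=\begin{cases}1,&|u|\le u_2,\\0,&|u|\ge u_3 .\end{cases}
\]
The action is $\int\sqrt{-g}\,L\,d^6x$ with
\begin{equation}\label{L}
\boxed{\;L=R-\vartheta(\tau^\sharp)(1+\lambda^2)+\Phi^\sharp+\kappa\,\chi(\tau^\sharp)\left(\mathcal Z_s-\mathcal Y_s^\sharp\right).\;}
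\end{equation}
The scalars $\tau^\sharp$ and $\Phi^\sharp$ use rest slices of order $2$, and $\mathcal Y_s^\sharp$ uses those of order $s$. The integer $s$ and the coupling $\kappa>0$ are fixed in Section~\ref{pos}.

To define $\Phi$, write the variation of the first two terms of the action as $-\int\sqrt{-g}\,E^{AB}\delta g_{AB}$. On the funnel, symmetry gives
\[
E^A_B=\mathrm{diag}(E_t,E_u,E_1,E_1,E_2,E_2),
\]
where the entries are smooth functions of $u$. This tensor is the Einstein tensor for $|u|\le u_0$, and by Section~\ref{vac} it vanishes for $|u|\ge u_1$. Set
\begin{equation}\label{Phi}
\Phi=2E_t+(E_t-E_u)\ln|D\tau|^2+2\sum_I(E_t-E_I)\ln(r_I^2\varrho_I),
\end{equation}
with $E_t,E_u,E_I,r_I$ evaluated at $\tau$.

The domain of $L$ is the union of two open sets. Fix $u_4>u_3$ and a number $\delta_0$ between $2M/r(u_4)^3$ and $2M/r(u_3)^3$. Formula \eqref{L} is used on a thin invariant neighbourhood of the jets of the funnel with $|u|\le u_4$. The Lagrangian $L_0$ is used where $\mathcal R$ has one eigenvalue near $1$ and all others of modulus less than $\delta_0$. Since $k_1,k_2>\delta_0$ for $|u|\le u_3$, these sets overlap only where $|\tau^\sharp|>u_3$. There the two formulas agree.

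The field equations evaluated on \eqref{metric} share its isometries. It is therefore enough to test compactly supported static variations
\[
\delta\ln N=\alpha(u),\qquad\delta g_{uu}=2b(u),\qquad\delta\ln r_I=\beta_I(u).
\]
By a change of the coordinate $u$ we may assume $\delta\tau=0$. Then $\delta\ln|D\tau|^2=-2b$ and $\delta\ln(r_I^2\varrho_I)=-2\beta_I$, so that
\[
\delta(\sqrt{-g}\,\Phi^\sharp)=2\sqrt{-g}\,(E_t\alpha+E_ub+2E_1\beta_1+2E_2\beta_2).
\]
This cancels the variation of the first two terms. The last term of \eqref{L} vanishes to second order. Thus the funnel is an exact solution for all $s$ and $\kappa$, which proves (i).

\section{Stability of the funnel}

A perturbation is called {\it localized} if $h$ and $K$, with all derivatives, fall off faster than any power of $|u|$, while $\alpha$, $n$ and their derivatives stay bounded. These bounds are to hold locally uniformly in time. No symmetry is assumed.

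\subsection{Conserved energy}

The Einstein term has its usual ADM form. The eigenvalue $\lambda$ has an expansion of the type \eqref{lift}, with $\phi$ the top eigenvalue $\hat\lambda$ of the spatial curvature operator. Indeed, the matrix elements of $\mathcal R$ that involve its eigenvector are Gauss and Codazzi components. Up to a divergence and cubic terms, therefore,
\[
\sqrt{-g}\,L=N(1+\alpha)\sqrt{\gamma+h}\;\mathcal H[\gamma+h]+N\sqrt\gamma\,q(K),
\]
where $q$ is quadratic and $\mathcal H=\hat R-\vartheta(1+\hat\lambda^2)+\Phi-\kappa\chi\mathcal Y_s$.

Let $\mathcal C$ be the linearization of $\mathcal H$. It does not depend on $\kappa$ or $s$. The background equations say that $\mathcal H[\gamma]=0$ and $\mathcal C^*N=0$. The quadratic action is
\begin{equation}\label{S2}
S_2=\int dt\left[T(K)-V(h)+\int N\alpha\,\mathcal Ch\right],
\end{equation}
where spatial integrals use the measure $\sqrt\gamma$. The quadratic forms are
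\begin{equation}\label{TV}
T=T_1+\kappa\int N\chi\,\mathcal Z_s^{(2)},\qquad V=V_1+\kappa\int N\chi\,\mathcal Y_s^{(2)} .
\end{equation}
The superscript denotes the quadratic part. The local forms $T_1,V_1$ do not depend on $\kappa$ or $s$. For $|u|\ge u_1$ they are the forms $T_0,V_0$ of $L_0$.

Gauge transformations act by
\[
h\to h+\mathcal L_X\gamma,\qquad K\to K+\mathcal D\xi,\qquad\alpha\to\alpha+X(N)/N+\dot\xi .
\]
The invariance of \eqref{S2} gives, for the associated bilinear forms,
\begin{equation}\label{gauge}
\begin{gathered}
\mathcal C(\mathcal L_X\gamma)=0,\qquad\mathcal C(N\mathcal D\xi)=0,\\
V(h,\mathcal L_X\gamma)=\tfrac12\int X(N)\,\mathcal Ch,\qquad T(K,\mathcal D\xi)=\int N\xi\,\mathcal C(NK).
\end{gathered}
\end{equation}
The lapse equation and its time derivative are the constraints
\begin{equation}\label{constr}
\mathcal Ch=0,\qquad\mathcal C(NK)=0 .
\end{equation}
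Under these constraints $T$ and $V$ are gauge invariant. The equation for $h$ states that
\[
2T(\dot K,\eta/2N)+2V(h,\eta)=\int N\alpha\,\mathcal C\eta
\]
for every test tensor $\eta$. Take $\eta=2NK=\dot h-\mathcal L_n\gamma$ and use \eqref{gauge} and \eqref{constr}. It follows that
\begin{equation}
\mathcal E=T(K)+V(h)
\end{equation}
is conserved. This is the analogue of the canonical energy of \cite{HW,PW}. We show that $T$ and $V$ are separately positive under \eqref{constr}.

\subsection{Energy far from the throat}\label{far}

{\it There is an absolute constant $\epsilon_0>0$ with the following property. Let $\rho\ge2$ and $M\le\epsilon_0\rho$. On Schwarzschild$\,\times S^2$, let $h$ and $K$ be rapidly decreasing, vanish for $r\le\rho$ and satisfy \eqref{constr}. Then $V_0(h)\ge0$ and $T_0(K)\ge0$, with equality only for $h=\mathcal L_X\gamma$ and $K=\mathcal D\xi$, respectively.}

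\medskip
First reduce the statement to 4-dim fields. For $h=h_0\sin\omega t$ and $n=\omega n_0\cos\omega t$ with $\mathcal Ch_0=0$, the time average of the Lagrangian in \eqref{S2} is
\[
\tfrac12\left[\omega^2T_0(K_0)-V_0(h_0)\right],\qquad 2NK_0=h_0-\mathcal L_{n_0}\gamma .
\]
The gauge choice and the substitutions of Section~\ref{vac} preserve this form and the radial support. So $T_0$ and $V_0$ are sums of the corresponding forms for the fields in \eqref{KK}, and each spin-2 field obeys its own lapse constraint.

For the scalars and vectors these forms are sums of squares, since $\mathcal R_4$ is diagonal in the static frame with eigenvalues less than $1$. They vanish only on pure gauge. A spin-2 field of mass $\mu$ is a Fourier mode, with wave number $\mu$, of linearized Einstein gravity on Schwarzschild$\,\times S^1$ in the gauge $h_{yA}=0$. Here $y$ is the coordinate on the circle. In the rest of this subsection we work on that space, where $\mathcal C=\delta\hat R$ and $D_iD_jN=N\hat R_{ij}$.

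\paragraph{Kinetic energy.}
We use the maximal slicing argument of \cite{PW}. The form is $T=\int N[K_{ij}K^{ij}-(\mathrm{tr}K)^2]$. Solve $\Delta f=-\mathrm{tr}K$ on the whole exterior, with $f=0$ at the horizon and at infinity, and put $\xi=f/N$. Then $K+\mathcal D\xi$ is traceless.

The cross term $T(K,\mathcal D\xi)$ vanishes by \eqref{gauge}. The tensor $\pi=\mathcal D\xi-\gamma\,\mathrm{tr}\,\mathcal D\xi$ is divergence free, so
\[
T(\mathcal D\xi)=\int\pi^{ij}D_i(ND_jf-fD_jN)
\]
is a surface term. It vanishes at the horizon, where $N=f=0$, and at infinity, where $f=O(1/r)$. Hence $T(K)=\int N|K+\mathcal D\xi|^2\ge0$. In the case of equality with $\mu\neq0$, the condition $K_{yy}=0$ forces $\xi=0$ and $K=0$.

\paragraph{Potential energy, $\mu=0$.}
We use Moncrief's result \cite{Moncrief}. On the linearized constraint surface, the quadratic Hamiltonian of Schwarzschild perturbations is the sum of the positive Regge--Wheeler and Zerilli energies of the gauge-invariant amplitudes with multipole at least $2$. Lower multipoles are pure gauge unless they change the mass or the angular momentum. Applied to the data $(h,K=0)$, this is the required statement.

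\paragraph{Potential energy, $\mu\neq0$.}
Rescale lengths so that $\rho=1$. The mass becomes $\epsilon=M/\rho$ and the wave number becomes $\mu=\rho\sqrt\ell\ge1$. All perturbations below belong to this Fourier mode. Thus $\|\cdot\|\le\|D\cdot\|$ for $L^2$ norms, and the constants $C$ are independent of $\mu$.

Multiply the mass by a fixed cutoff equal to $0$ for $r<1/3$ and to $1$ for $r>2/3$. This gives smooth $\gamma$ and $N$ on $\mathbb R^3\times S^1$ that are $O(\epsilon)$-close to flat. It does not change $V(h)=-\frac12J''(h,h)$, where $J[\gamma]=\int N\hat R$. Since
\[
\|\mathcal L_X\gamma\|^2=2\|DX\|^2+2\|\mathrm{div}X\|^2-2\int\hat R_{ij}X^iX^j
\]
is coercive for small $\epsilon$, there is an $X$ such that $\bar h=h-\mathcal L_X\gamma$ is divergence free.

In the region $B=\{r\le1\}$ we have $\mathcal L_X\gamma=-\bar h$, and therefore
\[
2\partial_yD_iX_j=-(\partial_y\bar h_{ij}+D_i\bar h_{yj}-D_j\bar h_{yi}).
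\]
It follows that $\|X\|_{H^1(B)}\le C\|D\bar h\|$.

The cross term $V(h,\mathcal L_X\gamma)$ is zero, because $h$ obeys the constraint and is supported where the vacuum equations hold. Differentiating $J$ twice along the flow of $X$ gives
\[
J''(\mathcal L_X\gamma,\mathcal L_X\gamma)=\int\hat R\,X(X(N))-J'(\mathcal L_X\mathcal L_X\gamma).
\]
Both $\hat R$ and $J'$ are $O(\epsilon)$ and are supported inside $B$. One integration by parts then gives
\[
|V(\bar h)-V(h)|=|V(\mathcal L_X\gamma)|\le C\epsilon\|D\bar h\|^2 .
\]
The constraint reads $\Delta\,\mathrm{tr}\bar h=X(\hat R)-\hat R^{ij}\bar h_{ij}$, whence $\|D\,\mathrm{tr}\bar h\|^2\le C\epsilon\|D\bar h\|^2$. Finally, for a divergence-free tensor,
\[
V(\bar h)=\tfrac14\|D\bar h\|^2-\tfrac14\|D\,\mathrm{tr}\bar h\|^2+O(\epsilon)\|D\bar h\|^2 .
\]
Together these estimates give $V(h)\ge(\frac14-C\epsilon)\|D\bar h\|^2$, which fixes $\epsilon_0$. If $V(h)=0$, then $h=\mathcal L_X\gamma$, and $h_{yA}=0$ forces $X=0$. The statement is proved.

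\subsection{Rigidity of the neck}\label{rigid}

Let $U=\{|u|\le u_2\}$.

\medskip\noindent
{\it For every $m$ there are $s$ and $C_1$ such that, for all $h$ and $K$, one can find $X$ and $\xi$ with}
\begin{equation}\label{rig}
\begin{aligned}
\|h-\mathcal L_X\gamma\|^2_{H^m(U)}&\le C_1\int_U\mathcal Y_s^{(2)}(h),\\
\|K-\mathcal D\xi\|^2_{H^m(U)}&\le C_1\int_U\mathcal Z_s^{(2)}(K).
\end{aligned}
\end{equation}

The proof uses compatibility operators of the kind constructed in \cite{Khavkine}. Let $\mathcal G$ be either gauge operator, $X\mapsto\mathcal L_X\gamma$ or $\xi\mapsto\mathcal D\xi$, and denote its argument by $X$. Let $e(c)$ be the rotation generator with coefficients $c\in\mathbb R^6$ in the first case, and the constant $c\in\mathbb R$ in the second. We claim that there are differential operators $c,\mathcal A,\mathcal B$ with
\begin{equation}\label{finite}
X=e(c(X))+\mathcal A\mathcal GX,\qquad dc(X)=\mathcal B\mathcal GX .
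\end{equation}
For $\mathcal D$ this is \eqref{B0}.

For the Killing operator, let $c(X)$ describe the rotation that has the same tangential value and the same curl on each sphere as $X$ at the given point. Since $\tau$ and $\Pi_I$ are built covariantly from $\gamma$, both $X^u=\mathcal L_X\tau$ and $\mathcal L_X\Pi_I$ are differential operators applied to $\mathcal L_X\gamma$. The first fact gives the first identity in \eqref{finite}. The second expresses the derivatives of the components of $X$ along one sphere with respect to $u$ and to the other sphere. On each sphere itself, the prolonged Killing equation of constant curvature expresses $dc$ through the tangential part of $\mathcal L_X\gamma$ and $X^u$. This proves \eqref{finite}.

For a variable $c$ we have $\mathcal G\,e(c)=\mathcal M\,dc$, with a differential operator $\mathcal M$. By \eqref{finite}, the operators
\[
Q_1=d\,\mathcal B,\qquad Q_2=1-\mathcal G\mathcal A-\mathcal M\mathcal B
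\]
annihilate the image of $\mathcal G$. Let $\psi$ stand for $h$ or $K$. The region $U$ is compact and simply connected. So Hodge theory \cite{Schwarz} gives $\mathcal B\psi=d\tilde c+w$ with $\|w\|_{H^{m+1}}\le C\|Q_1\psi\|_{H^{m+1}}$. Then
\[
\psi-\mathcal G\big(\mathcal A\psi+e(\tilde c)\big)=Q_2\psi+\mathcal Mw .
\]
The $H^m$ norm of the right side is bounded by the $L^2$ norms of finitely many gauge-invariant differential expressions in $\psi$. Take $s$ at least as large as their order.

It remains to bound these expressions pointwise. By \eqref{lift}, the $s$-jet of $K$ at a point lies within $C(\mathcal Z_s^{(2)})^{1/2}$ of a pure gauge jet. The same holds for $h$ with $\mathcal Y_s^{(2)}$. To see this, compare the perturbed metric in adapted normal coordinates at the point with the funnel in adapted normal coordinates at $u=\tau$. Their Taylor coefficients up to order $s+2$ are the same universal polynomials in the tensors whose differences define $\mathcal Y_s$. A gauge-invariant expression vanishes on pure gauge jets, so \eqref{rig} follows.

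\subsection{Positivity and absence of growing modes}\label{pos}

\paragraph{Separating the ends.}
We cut off a solution of the constraint and correct it with compact support, a linear version of Corvino's gluing \cite{Corvino}. For $u\ge u_1$ we have $\mathcal C=\delta\hat R-2\delta\hat\lambda$, where $2\delta\hat\lambda$ is the linearized scalar curvature of the small sphere. Let $i,j$ now refer to the three large directions and $a,b$ to the small sphere. The components of $\mathcal C^*\varphi$ are
\[
D_iD_j\varphi-\gamma_{ij}\Delta\varphi-\hat R_{ij}\varphi,\qquad D_iD_a\varphi,\qquad-\gamma_{ab}\Delta_3\varphi .
\]
Write $\equiv0$ for a differential operator applied to $\mathcal C^*\varphi$. The third component and the trace of the first give $\Delta\varphi\equiv0$. Hence $D_iD_j\varphi-\hat R_{ij}\varphi\equiv0$. Differentiation along the sphere gives $\hat R_{ij}D_a\varphi\equiv0$, and so $D_a\varphi\equiv0$ because $M\ne0$. Thus $\mathcal D(\varphi/N)\equiv0$. By \eqref{B0} there is an operator $\mathcal B_1$ with
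\begin{equation}\label{B1}
d(\varphi/N)=\mathcal B_1\mathcal C^*\varphi,\qquad\mbox{that is,}\qquad N\,\mathcal C\mathcal B_1^*w=-\mathrm{div}\,w .
\end{equation}

Let $\psi$ be rapidly decreasing with $\mathcal C\psi=0$. Let $\zeta(u)$ rise from $0$ to $1$ strictly inside $(u_1,u_2)$. The function $N\mathcal C(\zeta\psi)$ is supported in this shell, and its integral is zero because $\mathcal C^*N=0$. It therefore equals $\mathrm{div}\,w$ for some $w$ supported in the shell. To find $w$, integrate the mean over $S^2\times S^2$ in $u$, and invert the Laplacian of $S^2\times S^2$ on the remainder.

By \eqref{B1}, the tensor $\psi_+=\zeta\psi+\mathcal B_1^*w$ obeys the constraint. It vanishes for $u\le u_1$ and equals $\psi$ for $u\ge u_2$. Define $\psi_-$ in the same way at the other end. The remainder $\psi_c=\psi-\psi_+-\psi_-$ is supported in $U$, and its Sobolev norms are bounded by those of $\psi$ on $U$ with a fixed loss of derivatives.

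Apply this to $\psi=h$. The identity
\[
V_1(h)=V_0(h_+)+V_0(h_-)+V_1(h_c,2h-h_c)
\]
then gives
\begin{equation}\label{split}
V_1(h)\ge V_0(h_+)+V_0(h_-)-C_2\|h\|^2_{H^m(U)} .
\end{equation}
Taking $\psi=NK$ gives the same inequality for $T_1(K)$. The numbers $m$ and $C_2$ do not depend on $s$ or $\kappa$.

\paragraph{Choice of the couplings.}
For this $m$ take $s$ and $C_1$ from Section~\ref{rigid}, and choose
\begin{equation}
\kappa\ge C_1(C_2+1)/\min N .
\end{equation}
At any given time, pass to the gauge of \eqref{rig}, extending $X$ and $\xi$ beyond $U$ with compact support. This changes neither the constraints nor $T$ and $V$. From \eqref{TV}, \eqref{rig} and \eqref{split},
\begin{equation}\label{main}
\boxed{\;\mathcal E\ \ge\ \|h\|^2_{H^m(U)}+\|K\|^2_{H^m(U)}+\sum_\pm\left[V_0(h_\pm)+T_0(K_\pm)\right].\;}
\end{equation}
Every term on the right is non-negative by Section~\ref{far}, applied with $\rho=r(u_1)$. Since $\mathcal E$ is conserved, each of them is bounded for all time by the initial energy.

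\paragraph{Perturbations of zero energy.}
If $\mathcal E=0$, then in this gauge $h$ and $K$ vanish on $U$, and they are pure gauge on each end. By \eqref{finite} the gauge parameters are a rotation and a constant in each shell. These can be subtracted, and the parameters extended by zero. So $h$ and $K$ are globally pure gauge, and integration of \eqref{finite} gives parameters that are smooth in time.

Set $h=K=0$. The shift is then a time-dependent rotation and can be removed. The field equation reduces to $\mathcal C^*\varphi=0$ with $\varphi=N\alpha$. By \eqref{B1}, $\varphi=c_\pm N$ on the two ends. It remains to continue this through the neck.

Take $h=2\sum_I\beta_Ir_I^2d\Omega_I^2$, with arbitrary functions $\beta_I$ on the slice. By \eqref{tau} and \eqref{Phi},
\[
\mathcal Ch=-4(\beta_1''+\beta_2'')+\mathcal O\,\delta\tau+(\mbox{terms of order}\le1\ \mbox{in}\ \partial_u),
\]
where $\mathcal O$ is a rotation-invariant differential operator. Moreover,
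\[
(k_2-k_1)'\,\delta\tau=2\frac{r_1'}{r_1}\beta_1'-2\frac{r_2'}{r_2}\beta_2'+(\mbox{terms without}\ \partial_u).
\]
Put $\sigma=\mathcal O^*\varphi/(k_2-k_1)'$. In each harmonic on $S^2\times S^2$, the equation $\mathcal C^*\varphi=0$ expresses
\[
2\varphi''+\frac{r_1'}{r_1}\sigma'\qquad\mbox{and}\qquad2\varphi''-\frac{r_2'}{r_2}\sigma'
\]
linearly through $\varphi,\varphi',\sigma$. By \eqref{gap} this system is regular for $u\ne0$. Apply uniqueness for ordinary differential equations to $\varphi-c_\pm N$, for which $\sigma$ also vanishes on the corresponding end. It gives $\varphi=c_\pm N$ for $\pm u>0$, and continuity gives $c_+=c_-$. Thus $\alpha$ depends only on $t$, and the whole perturbation is pure gauge.

Finally, consider a localized mode proportional to $e^{\Omega t}$ with $\mathrm{Re}\,\Omega>0$. The energies of its real and imaginary parts tend to zero as $t\to-\infty$, so they vanish identically. Such a mode is pure gauge. This completes the proof of (iii).

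\section{Conclusion}

A funnel that interchanges large and compact subspaces exists as an exact, linearly stable solution of a local 6-dim theory whose only field is the metric. An outside observer sees the Schwarzschild field of a positive mass and a stabilized extra sphere, with the spectrum \eqref{masses}. The energy bound \eqref{main} covers all multipoles on both spheres and all frequencies, including the slow modes left open in \cite{Franc,MRV}. The stability comes from the stiffness of the neck together with the positivity of energy at the ends. The difference between the two ends is not enough by itself, as \eqref{det} shows.

The result has limits. The Lagrangian \eqref{L} is not polynomial, and it depends on the chosen profile and mass. The order $s$ and the coupling $\kappa$ are shown to be finite but are not computed. In the neck the linearized equations have a preferred frame and high spatial derivatives, as in Ho\v rava gravity \cite{Horava}, so no bound on the signal speed is claimed there. Higher time derivatives are absent from the quadratic action but may enter at cubic order. The Cauchy problem and nonlinear stability are not addressed. Whether the quadratic action \eqref{quad} with $c_1\ne0$ admits an exact funnel remains open, but any such funnel has unstable ends.

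\end{document}
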